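\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Weak commutativity and Sidki's finiteness conjecture]{Weak commutativity and Sidki's finiteness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
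The group $Y(m,n)$ is generated by $a_1,\dots,a_m$ subject to the relations $a_i^n=1$ and $(a_i^ka_j^k)^2=1$ for all $k$ and all $i\neq j$. Sidki conjectured in 1982 that these groups are finite. We prove this conjecture. When $n$ is odd and $m\ge 3$ we identify $Y(m,n)$ exactly, in terms of orthogonal groups in characteristic $2$. When $n$ is a power of $2$ we show that $Y(m,n)$ is a $2$-group.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Sidki82} Sidki associated to each pair of positive integers $m,n$ the group
$$
Y(m,n)=\<a_1,\dots,a_m \mid a_i^n,\ (a_i^ka_j^k)^2\ \text{ for } i\neq j,\ k\in\Z\>.
$$
For $n=3$ this is Carmichael's presentation \cite{Carm} of the alternating group $A_{m+2}$. The relations are an instance of weak commutativity, a theme that Sidki had introduced in \cite{Sidki80}. If one adjoins an involution $u$ that inverts every $a_i$, they say that each reflection $ua_i^k$ of the dihedral group $\<u,a_i\>$ commutes with a designated partner $ua_j^{-k}$ in $\<u,a_j\>$.

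Each relation involves at most two generators, and nothing in the presentation visibly limits the size of the group. Sidki conjectured that it is nevertheless always finite. We shall prove that he was right.

\begin{thmA}\label{thmA}
$Y(m,n)$ is finite for all positive integers $m$ and $n$.
\end{thmA}

For odd $n$ we determine the group. Let $\theta\neq0,1$ be algebraic over $\F_2$ and write $\F_q=\F_2(\theta)$. For $m\ge3$ define
$$
P_m(\theta)=\begin{cases}
\Omega^{\pm}_{m+1}(q)&\text{if $m$ is odd},\\
\Omega_{m+1}(q)\cong\Sp_m(q)&\text{if $m\equiv0 \pmod 4$},\\
\F_q^m\rtimes\Omega^{\pm}_m(q)&\text{if $m\equiv2\pmod 4$}.
\end{cases}
$$
Here $\Omega^\pm_{d}(q)$ is the group of a form with Arf invariant $\theta^{-1}$ if $d\equiv2,4\pmod 8$, and $\theta^{-1}+1$ if $d\equiv 0,6\pmod 8$. We also put $P_m(1)=A_{m+2}$.

\begin{thmA}\label{thmB}
If $m\ge3$ and $n$ is odd, then
$$Y(m,n)\cong\prod_\theta P_m(\theta),$$
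where $\theta$ runs over representatives for the Galois orbits of the elements $\nu+\nu^{-1}$ with $\nu\in\overline{\F}_2$, $\nu^n=1$ and $\nu\neq1$.
\end{thmA}

For example, $Y(7,5)\cong\Omega_8^-(4)$ and $Y(4,9)\cong A_6\times\Sp_4(8)$. The even part of $n$ contributes only a normal $2$-subgroup.

\begin{thmA}\label{thmC}
Let $m\ge3$ and let $n'$ be the odd part of $n$. The kernel of the natural map $Y(m,n)\to Y(m,n')$ is a finite $2$-group, of order at most $2^{1+(n-n')m(m-1)/2}$. In particular, if $n$ is a power of $2$ then $Y(m,n)$ is a finite $2$-group.
\end{thmA}

Sidki treated the cases $m=2$ and $n\le4$, and he constructed representations of his groups in characteristic $2$ \cite{Sidki82}. In \cite{Sidki90} he related the case $m=3$ to $\SL_2$ over the group ring of a cyclic group. Machine calculations by Felsch, Neub\"user and O'Brien identified $Y(m,n)$ for a number of small pairs $(m,n)$ and pointed to the orthogonal groups in Theorem \ref{thmB}. These calculations are reported by McInroy and Shpectorov \cite{MS}, who studied the version of the presentation with $n=\infty$ and represented it in an orthogonal group of dimension $m+1$. The extension of $Y(m,n)$ by a symmetric group that we use comes from \cite{Sidki82}, and the representation in Section \ref{s:field} is a form of the one in \cite{MS}. Representations bound the group from below, and our task is to bound it from above. As far as we know, finiteness had been established for only finitely many pairs with $m\ge4$ and $n\ge5$.

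Part of our approach resembles Bridson and Kochloukova's proof \cite{BK} that the weak commutativity group $\mathfrak{X}(F)$ of a finitely generated free group is finitely presented. They find moves on a word $w$ that do not affect the truth of $[w,\overline w]=1$ modulo shorter relations, and they use these moves to shorten $w$. We run a scheme of this kind on a family of conjugation relations indexed by the vectors of a quadratic space. The number of generators involved in a relation takes the place of its length. A second resemblance, to \cite[Lemma 1.2]{BK}, is that we read a weak commutativity relation as the invariance of a mixed commutator under conjugation, and this is how we prove Theorem \ref{thmC}. The one deep external result that we need is Serre's solution of the congruence subgroup problem for $\SL_2$ \cite{SerreCSP}, which starts the induction.

In Section \ref{s:three} we describe the subgroups generated by two or three of the $a_i$. Theorem \ref{thmC} is proved in Section \ref{s:nil}. Section \ref{s:refl} collects the facts that we need about reflections. Section \ref{s:field} contains the reduction scheme and identifies the factors $P_m(\theta)$. These are assembled in Section \ref{s:end}, where Theorems \ref{thmA} and \ref{thmB} are proved.

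\section{On the subgroups with two or three generators}\label{s:three}

Groups act on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. We write $\Lambda=\F_2[t,t^{-1}]$ and let $r\mapsto\bar r$ be the involution of $\Lambda$ that inverts $t$. An ideal is {\em symmetric} if it is invariant under this involution.

\subsection{Root subgroups}
Let $Y_m$ be the group obtained by omitting the relators $a_i^n$ from the presentation of $Y(m,n)$. It has an automorphism $s_{ij}$ that interchanges $a_i$ and $a_j$ and fixes the other generators, and an automorphism $u$ that inverts every generator. The involutions $\sigma_{ij}=us_{ij}$ are the transpositions of a copy of the symmetric group $S_m$. Using this copy, define
$$H_m=Y_m\rtimes S_m\quad\text{and}\quad H(m,n)=Y(m,n)\rtimes S_m.$$
We have
\begin{equation}\label{e:lamp}
\sigma_{ij}^{\,a_i^k}=a_i^{-k}a_j^{-k}\sigma_{ij}.
\end{equation}
So the relations of $Y_m$ say that $\sigma_{ij}$ commutes with its conjugates under $\<a_i\>$. It follows that $H_m$ is the quotient of $\<a_1\>\ast S_m$ by the relations
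\begin{equation}\label{e:pres}
a_1^{\sigma_{ij}}=a_1^{-1}\quad(i,j\neq1),\qquad [\sigma_{12},\sigma_{12}^{\,a_1^k}]=1\quad(k\in\Z).
\end{equation}
In particular $H(2,n)$ is a quotient of $(\Z/2)\wr(\Z/n)$. This settles the case $m\le2$, and from now on we assume that $m\ge3$.

Let $x_{ij}$ be the homomorphism from the additive group of $\Lambda$ to $H_m$ that sends $t^k$ to the element \eqref{e:lamp}. The definitions give
\begin{equation}\label{e:rules}
x_{ji}(r)=x_{ij}(\bar r),\qquad x_{ij}(r)^{a_i}=x_{ij}(tr),\qquad x_{ij}(r)^{a_j}=x_{ij}(t^{-1}r),\qquad x_{ij}(r)^\sigma=x_{j\sigma,i\sigma}(r)
\end{equation}
for every transposition $\sigma\in S_m$. They also show that $x_{ij}((1+t)\Lambda)\subset\<a_i,a_j\>$.

\subsection{Copies of $\SL_2$}
Consider the matrices
$$
\xi(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix},\quad
\zeta(r)=\begin{pmatrix}1+r&r\\r&1+r\end{pmatrix},\quad
\eta(r)=\begin{pmatrix}1&0\\r&1\end{pmatrix},\quad
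d=\begin{pmatrix}1&0\\0&t\end{pmatrix}.
$$
We write $\PGL_2(\Lambda)$ for $\GL_2(\Lambda)$ modulo scalars. The connection with $\SL_2$ is due to Sidki; we give a proof of the form that we need.

\begin{lemma}\label{l:pgl}
For distinct $i,j,k$ there is a homomorphism $\phi_{ijk}:\PGL_2(\Lambda)\to H_m$ that sends $\xi(r),\zeta(r),\eta(r),d$ to $x_{ij}(r),x_{jk}(r),x_{ki}(r),a_i$ respectively.
\end{lemma}

\begin{proof}
By Nagao's theorem \cite[II.1.6]{Trees}, $\SL_2(\F_2[t])$ is the free product of $\SL_2(\F_2)\cong S_3$ and $\xi(\F_2[t])$ amalgamated along $\<\xi(1)\>$. So $\xi(r)\mapsto x_{ij}(r)$ and $\zeta(1)\mapsto\sigma_{jk}$ define a homomorphism on $\SL_2(\F_2[t])$. By \eqref{e:rules} it has the required values on $\eta(r)=\xi(r)^{\zeta(1)}$ and $\zeta(r)=\eta(r)^{\xi(1)}$.

Now let $\PGL_2(\Lambda)$ act on the Bruhat--Tits tree of $\F_2(\!(t)\!)$. The stabiliser of the standard vertex is $\SL_2(\F_2[t])$, which is transitive on the three edges at that vertex. The involution $\omega=\zeta(1)d$ reverses one of these edges. Hence
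$$\PGL_2(\Lambda)=\SL_2(\F_2[t])\ast_\Delta(\Delta\rtimes\<\omega\>),$$
where $\Delta$ consists of the matrices whose upper right entry is divisible by $t$. The Euclidean algorithm shows that $\Delta$ is generated by the $\xi(tr)$ and $\eta(r)$ with $r\in\F_2[t]$, and $\omega$ interchanges $\xi(tr)$ and $\eta(r)$. The involution $\sigma_{jk}a_i$ interchanges $x_{ij}(tr)$ and $x_{ki}(r)$, so we may extend our homomorphism by $\omega\mapsto\sigma_{jk}a_i$. Then $d\mapsto a_i$, and the formulae for general $r\in\Lambda$ follow by conjugation.
\end{proof}

Let $I$ be a non-zero symmetric ideal of $\Lambda$ and consider the finite ring $R=\Lambda/I$. We define $H_m(R)$ to be the quotient of $H_m$ by the normal closure of $x_{12}(I)$, and we regard the $x_{ij}$ as maps $R\to H_m(R)$. Note that $H(m,n)$ is obtained from $H_m(\Lambda/(t^n-1))$ by killing $a_1^n$.

The ring $\Lambda$ is the ring of $S$-integers of a global function field, with $|S|=2$. For such rings, Serre \cite[\S2.6]{SerreCSP} proved that the normal closure of $\xi(I)$ in $\SL_2(\Lambda)$ is the whole kernel of the surjection $\SL_2(\Lambda)\to\SL_2(\Lambda/I)$; see also \cite{Vas,Liehl}. Lemma \ref{l:pgl} therefore gives the following.

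\begin{proposition}\label{p:sl2}
The map $\phi_{ijk}$ induces a homomorphism $\SL_2(R)\to H_m(R)$, under which conjugation by $d$ corresponds to conjugation by $a_i$. Its image contains $a_i^2$.
\end{proposition}

For a symmetric ideal $J$ of $R$, let $N(J)\le H_m(R)$ be the subgroup generated by all of the $x_{ij}(J)$.

\begin{lemma}\label{l:normal}
\begin{enumerate}[\rm(1)]
\item If $J^2=0$, or if $J$ is a direct factor of $R$, then $N(J)$ is normal in $H_m(R)$ with quotient $H_m(R/J)$.
\item If $t^n=1$ in $R$, then $a_1^n$ is central in $H_m(R)$ and has order at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J^2=0$, then $\xi(J),\zeta(J),\eta(J)$ generate the abelian group of matrices $1+A$, where $A$ has entries in $J$ and trace $0$. If $J$ is a direct factor, any two of them generate $\SL_2(J)$. In both cases the group generated is normalised by $d$, so $x_{jk}(J)^{a_i}\subset N(J)$. With \eqref{e:rules} this proves (1).

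The group $H_m(R)$ is generated by $a_1$ and the $\sigma_{1j}=x_{1j}(1)$. If $t^n=1$, these commute with $a_1^n$. Since $\sigma_{23}$ inverts $a_1^n$, we obtain (2).
\end{proof}

\section{Theorem \ref{thmC}: nilpotent ideals}\label{s:nil}

Proposition \ref{p:sl2} tells us how two root subgroups interact when they share an index. For ideals of square zero, we can deal with disjoint pairs of indices by letting the defining relations act on commutators.

\begin{lemma}\label{l:comm}
Let $J$ be a symmetric ideal of $R$ with $J^2=0$. If $i,j,k,l$ are distinct, then $x_{ij}((1+t)^4J)$ commutes with $x_{kl}(J)$.
\end{lemma}

\begin{proof}
We may take the indices to be $1,2,3,4$. For $\alpha,\beta\in J$ put $c(\alpha,\beta)=[x_{12}(\alpha),x_{34}(\beta)]$. Conjugation by $d$ does not change the diagonal of $\zeta(\beta)$, so
$$x_{34}(\beta)^{a_1}\in x_{34}(\beta)\,x_{13}(J)\,x_{14}(J).$$
By Proposition \ref{p:sl2}, the last two factors commute with both $x_{12}(J)$ and $x_{34}(J)$. This gives the first of the following identities, and the other two are proved in the same way:
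$$
c(\alpha,\beta)^{a_1}=c(t\alpha,\beta),\qquad c(\alpha,\beta)^{a_3}=c(\alpha,t\beta),\qquad c(\alpha,\beta)^{a_4}=c(\alpha,t^{-1}\beta).
$$
Conjugating by $(a_1a_3)^2(a_1a_4)^2=1$, we find that $c(\alpha,\beta)=c(t^4\alpha,\beta)$. Thus $x_{12}(\alpha+t^4\alpha)$ commutes with $x_{34}(\beta)$.
\end{proof}

\begin{proposition}\label{p:nil}
Let $J$ be minimal among the non-zero nilpotent symmetric ideals of $R$. Then $N(J)$ is an elementary abelian $2$-group of order at most $|J|^{m(m-1)/2}$.
\end{proposition}

\begin{proof}
It is enough to show that $N(J)$ is abelian. By minimality, $J^2=0$ and $(1+t)J$ is either $J$ or $0$. In the first case we apply Proposition \ref{p:sl2} and Lemma \ref{l:comm}.

In the second case $d$ centralises $\xi(J)$, $\zeta(J)$ and $\eta(J)$, so $N(J)$ commutes with every $a_i$. The ring $R/(1+t)R$ is $\F_2$ or $0$, so the nilpotent ideal $J$ lies in $(1+t)R$. Hence $N(J)\le\<a_1,\dots,a_m\>$, and $N(J)$ is abelian.
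\end{proof}

\noindent{\bf Proof of Theorem \ref{thmC}.}
Let $R=\Lambda/(t^n-1)$ and $R'=\Lambda/(t^{n'}-1)$. The kernel of $R\to R'$ is a nilpotent symmetric ideal of order $2^{n-n'}$. By repeated use of Lemma \ref{l:normal}(1) and Proposition \ref{p:nil}, the kernel of $H_m(R)\to H_m(R')$ is a $2$-group of order at most $2^{(n-n')m(m-1)/2}$. By Lemma \ref{l:normal}(2), the kernel of $H_m(R')\to H(m,n')$ has order at most $2$. The composite of these two maps factors through $H(m,n)\to H(m,n')$, whose kernel is that of $Y(m,n)\to Y(m,n')$. \qed

\section{Groups generated by reflections}\label{s:refl}

In this section $q\ge4$ is a power of $2$, and $\widehat V$ is a finite-dimensional $\F_q$-space with a quadratic form $Q$ whose polar form $B$ is non-degenerate. We refer to \cite{Taylor} for background. A vector $v$ is a {\em unit vector} if $Q(v)=1$; every non-singular line contains exactly one. The reflection in a non-singular vector $v$ is $r_v:z\mapsto z+Q(v)^{-1}B(z,v)v$. A product of an odd number of reflections is never trivial.

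For a singular vector $p\neq0$ and $v\in p^\perp$, the Eichler transformation
$$\e_p(v):z\mapsto z+B(z,p)v+B(z,v)p+Q(v)B(z,p)p$$
depends additively on $v$. If $v$ is a unit vector and $\mu\in\F_q$, then
\begin{equation}\label{e:eich}
r_vr_{v+\mu p}=r_{v+\mu p}r_v=\e_p(\mu v).
\end{equation}
If $p^\perp=X\oplus\<p\>$, the stabiliser of $p$ in $\Or(\widehat V)$ is $\e_p(X)\rtimes\Or(X)$. The stabiliser of a non-singular vector $v$ is isomorphic to $\<r_v\>\times\Sp(v^\perp/\<v\>)$.

For a subspace $X$, possibly degenerate, let $\Or[X]\le\Or(\widehat V)$ be the group generated by the reflections in vectors of $X$.

\begin{lemma}\label{l:refl}
Suppose that $X$ is not totally singular.
\begin{enumerate}[\rm(1)]
\item $\Or[X]=\{g\in\Or(\widehat V)\mid \widehat V(g-1)\subset X\}$. Hence $\Or[X]$ is the pointwise stabiliser of $X^\perp$. If $X\cap v^\perp$ is not totally singular, the stabiliser of $v$ in $\Or[X]$ is $\Or[X\cap v^\perp]$.
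\item If $v,v'\notin X^\perp$ satisfy $Q(v)=Q(v')$ and $v+v'\in X$, then they lie in the same $\Or[X]$-orbit.
\item If $X_0$ is a proper subspace of $X$, then $\Or[X]$ is generated by the reflections in vectors of $X\smallsetminus X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the Cartan--Dieudonn\'e theorem in the following form \cite[Chapter 11]{Taylor}: over a field with more than two elements, if $\widehat V(g-1)$ is not totally singular then $g$ is a product of reflections in vectors of $\widehat V(g-1)$. If $\widehat V(g-1)\subset X$ is totally singular, choose a non-singular $c\in X$ and apply this to $gr_c$, for which $\widehat V(gr_c-1)=\widehat V(g-1)\oplus\<c\>$. The other assertions hold because the fixed space of $g$ is $(\widehat V(g-1))^\perp$.

(2) If $B(v,v')\neq0$, then $r_{v+v'}$ takes $v$ to $v'$. Otherwise choose $c\in X$ with $Q(c)B(c,v)B(c,v')\neq0$. This is possible because a non-zero homogeneous polynomial of degree at most $q$ does not vanish identically over $\F_q$. Then $B(vr_c,v')\neq0$, and the first case applies.

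(3) Given a unit vector $v\in X_0$, choose a plane in $X$ that meets $X_0$ in $\<v\>$. If the plane is non-degenerate, its reflections are those of a dihedral group of order $2(q\pm1)\ge6$, and any one of them lies in the group generated by the others. If not, the plane is $\<v,p\>$ with $p\in v^\perp$ singular. By \eqref{e:eich}, $r_v=r_{v+p}\,r_{v+\mu p}\,r_{v+(1+\mu)p}$, and we take $\mu\neq0,1$.
\end{proof}

We shall also use Dickson's theorem \cite[II.8.27]{Huppert}: a proper subgroup of $\SL_2(q)$ fixes a line in $\F_q^2$, or lies in a dihedral group of order $2(q\pm1)$, or is conjugate to $\SL_2$ of a proper subfield. The dihedral subgroups of order $2(q\pm1)$ are maximal, and each non-trivial element of odd order lies in exactly one of them.

\begin{lemma}\label{l:gen}
Let $\lambda\neq0,1$. Suppose that $Z\subset\widehat V$ has a basis $e,y_1,\dots,y_k$ with
$$Q(e)=1,\qquad B(e,y_i)=\lambda,\qquad B(y_i,y_j)=Q(y_i+y_j)=1\quad(i\neq j).$$
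Then $\Or[Z]$ is generated by the subgroups $\Or[\<e,y_i\>]$.
\end{lemma}

\begin{proof}
Let $L$ be the group that these subgroups generate. There is nothing to prove if $k=1$. If $k=2$, the radical $Z_0=Z\cap Z^\perp$ is spanned by $e+\lambda(y_1+y_2)$, on which $Q$ takes the value $1+\lambda^2\neq0$. So the unit vectors outside $Z_0$ correspond bijectively to the non-zero vectors of $Z/Z_0$, and their reflections to the transvections of $\SL(Z/Z_0)$. The two given subgroups thus induce distinct dihedral subgroups of order $2(q\pm1)$, and these generate $\SL(Z/Z_0)$. Hence $L$ is transitive on the unit vectors outside $Z_0$, and $L=\Or[Z]$ by Lemma \ref{l:refl}(3).

If $k\ge3$, then by induction $L$ contains $\Or[Z']$, where $Z'=\<e,y_1,\dots,y_{k-1}\>$. By the case $k=2$, it also contains the reflections in the unit vectors $(1+\mu)e+\mu(y_{k-1}+y_k)$ with $\mu\neq0$. The products of such a vector with $y_1$ and $y_{k-1}$ differ by $\mu$, so it is not in $Z'^\perp$. By Lemma \ref{l:refl}(2), $L$ contains the reflection in every unit vector of $Z\smallsetminus Z'^\perp$. Lemma \ref{l:refl}(3) completes the proof.
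\end{proof}

\section{The orthogonal factors}\label{s:field}

Fix $\theta\neq0,1$, let $\F_q=\F_2(\theta)$, and define
$$R_\theta=\F_q[t]/(t^2+\theta t+1).$$
This is the quotient of $\Lambda$ by the symmetric ideal generated by $h(t+t^{-1})$, where $h$ is the minimal polynomial of $\theta$. It is isomorphic to $\F_{q^2}$ or to $\F_q\times\F_q$, so $t$ has odd order $n_\theta$ in $R_\theta$. Define
$$G_m^+=H_m(R_\theta)/\<a_1^{n_\theta}\>\quad\text{and}\quad G_m=G_m^+\rtimes\<u\>.$$
The $a_i$ have odd order in $G_m^+$, so by Proposition \ref{p:sl2} this group is generated by images of $\SL_2(R_\theta)$. In particular it is perfect. Since $1+t$ is a unit of $R_\theta$, we have $\sigma_{ij}\in\<a_i,a_j\>$. Thus $G_m$ is generated by $u,a_1,\dots,a_m$, and $s_{ij}=u\sigma_{ij}\in\<u,a_i,a_j\>$.

\subsection{The orthogonal representation}
Let $V_m$ be the $\F_q$-space with basis $e_0,\dots,e_m$ and the quadratic form given by
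$$Q(e_0)=1,\qquad Q(e_i)=\theta^{-1}\quad(i\ge1),\qquad B(e_i,e_j)=1\quad(i\neq j).$$
If $m$ is odd then $B$ is non-degenerate. If $m$ is even, its radical is spanned by $e_0+\dots+e_m$; this is a unit vector if $m\equiv0\pmod4$ and is singular if $m\equiv2\pmod4$. We work inside $\widehat V=V_M$ for some odd $M>m$.

For distinct $i,j\ge1$ put $p_{ij}=e_0+e_i+e_j$. This vector is singular and orthogonal to $e_0,e_i,e_j$. For any other index $k$ we have $B(p_{ij},e_k)=B(p_{ij},p_{ik})=1$. So $V_m$ is the orthogonal sum of $V_1$, which has Arf invariant $\theta^{-1}$, and the span of $p_{12},\dots,p_{1m}$, on which $Q$ is the second elementary symmetric function. For odd $m$ the latter form has Arf invariant $0$ if $m\equiv1,3\pmod 8$, and $1$ if $m\equiv5,7\pmod 8$. For even $m$, Lemma \ref{l:refl}(1) identifies $\Or[V_m]$ with the stabiliser of $e_0+\dots+e_m$ in $\Or(V_{m+1})$. In all cases, the even products of reflections in $\Or[V_m]$ form a group isomorphic to $P_m(\theta)$.

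There is a homomorphism $\pi:G_m\to\Or[V_m]$ with
$$\pi(u)=r_{e_0},\qquad\pi(a_i)=r_{e_0}r_{e_i},\qquad\pi(s_{ij})=r_{e_i+e_j}.$$
Indeed, $r_{e_i+e_j}$ interchanges $e_i$ and $e_j$ and fixes the other basis vectors. The map $A=r_{e_0}r_{e_1}$ is trivial on $V_1^\perp$ and has characteristic polynomial $t^2+\theta t+1$ on $V_1$, so $r\mapsto e_0\,r(A)$ is an isomorphism $R_\theta\to V_1$. By \eqref{e:eich}, the conjugate of $r_{e_0}r_{e_1+e_2}$ by $A^k$ is $\e_{p_{12}}(e_0A^k)$. These facts verify \eqref{e:pres} and the remaining relations of $G_m$. They also show that $\pi\circ x_{12}$ is an isomorphism from $R_\theta$ to $\e_{p_{12}}(V_1)$.

\begin{theorem}\label{t:field}
For every $m\ge3$, the map $\pi:G_m\to\Or[V_m]$ is an isomorphism. Hence $G_m^+\cong P_m(\theta)$.
\end{theorem}

Suppose first that $m=3$. Then $\phi_{123}$ maps $\SL_2(R_\theta)$ onto $G_3^+$. The composite $\pi\circ\phi_{123}$ is injective on $\xi(R_\theta)$, so it is non-trivial on each simple factor, and is therefore injective. The space $V_3$ is of minus type exactly when $R_\theta$ is a field, so $|\Omega(V_3)|=|\SL_2(R_\theta)|$. This proves the theorem for $m=3$.

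For the rest of this section we let $m\ge4$ and assume the theorem for smaller values of $m$. We write $G=G_m$ and $V=V_m$. For $1\le i\le m$, let
$$K_i=\<u,a_j\mid j\neq i\>\le G\quad\text{and}\quad V^i=\<e_j\mid j\neq i\>\subset V.$$
The group $K_i$ is an image of $G_{m-1}$, so by induction $\pi$ maps it isomorphically onto $\Or[V^i]$.

\subsection{Intersections of the subgroups $K_i$}
When $m=4$ there is a difficulty. The group $\Or[V_2]$ contains a torus of order $q\pm1$, but $\<u,a_1,a_2\>$ accounts only for its subgroup of order $n_\theta$. We must show that the copies of the torus in $K_3$ and $K_4$ coincide.

\begin{lemma}\label{l:meet}
For $i\neq j$, the group $K_i\cap K_j$ contains a subgroup that is centralised by $s_{ij}$ and is mapped by $\pi$ onto $\Or[V^i\cap V^j]$.
\end{lemma}

\begin{proof}
If $m\ge5$, then by induction we can take $\<u,a_k\mid k\neq i,j\>$. So let $m=4$. By symmetry we may assume that $\{i,j\}=\{3,4\}$. Identify $K=K_4$ with $\Or(V_3)$, and put
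$$s=s_{34},\qquad p=p_{12},\qquad p'=p_{13},\qquad U=x_{12}(R_\theta),\qquad U'=x_{13}(R_\theta).$$
Let $T\le K$ be the rotation group of the plane $V_1$. It is cyclic of odd order and contains $a_1$. The stabilisers of $p$ and $p'$ in $\Omega(V_3)$ are $UT$ and $U'T$, and $\Omega(V_3)=\<U,U'\>$. Moreover $\Or[V_2]=UT\<u\>$, and $s$ commutes with $U$, $a_1$ and $u$. It suffices to show that $s$ commutes with $T$, for then $UT\<u\>$ lies in $K^s=K_3$.

The group $U=\e_p(V_1)$ is transitive on the unit vectors $b\in V_3$ with $B(b,p)=1$. One of these is $e_2+e_3$, whose reflection is $s_{23}$. Hence
\begin{equation}\label{e:braid}
(sr_b)^3=1\quad\text{for every unit vector $b\in V_3$ with $B(b,p)=1$}.
\end{equation}
Choose $\delta\in\F_q\smallsetminus\{0,1\}$ and $y\in V_1$ with $Q(y)=\delta^{-1}$, and put
$$c=p'+\delta^{-1}p+y,\qquad b=p+c,\qquad b'=c+\delta p'.$$
Then $c$ is singular and $b,b'$ are unit vectors. The reflection $r_b$ interchanges $p$ and $c$, and $r_{b'}$ interchanges $c$ and $\delta p'$. Let $s_1=s^{r_b}$ and $s_2=s_1^{r_{b'}}$. Since $B(b,p)=B(b',c)=1$, we deduce from \eqref{e:braid} that $(sr_b)^3=(s_1r_{b'})^3=1$. So $r_b^{\,s}=s_1$ and $s_1^{\,s_2}=r_{b'}$. In other words, $g=ss_2$ conjugates $r_b$ to $r_{b'}$.

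The element $r_br_{b'}$ conjugates $UT$ to $U'T$ and $U$ to $U'$. Thus $U'$ centralises $s_2$. Complements to $U'$ in $U'T$ are conjugate, so on multiplying $r_br_{b'}$ by an element of $U'$ we obtain $h\in\Omega(V_3)$ that normalises $T$ and satisfies $s^h=s_2$ and $ph=\delta p'$. This $h$ preserves $V_1$ and acts as a reflection on the complement $\<p,p'\>$. As it lies in $\Omega(V_3)$, it acts as a reflection on $V_1$ as well. So $h$ inverts $T$. In particular $a_1$ commutes with $s_2$, and hence with $g$.

We claim that $L=\<a_1,r_b\>$ contains $T$. The space $X=V_1+\<b\>$ has radical $\<b+y\>$, and $Q(b+y)=1+\delta^{-1}\neq0$. So $\Or[X]\cong\Z/2\times\SL_2(q)$, where the second factor records the action on $X/\<b+y\>\cong V_1$. There $r_b$ acts by $z\mapsto z+B(z,y)y$. Consider the image of $L$ in $\SL_2(q)$.
\begin{itemize}
\item It fixes no line, because $y$ is non-singular and any eigenvector of $a_1$ in $V_1$ is singular.
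\item It does not lie in the dihedral group $\Or(V_1)$ that contains $a_1$, because $Q(y)\neq1$.
\item It is not conjugate to $\SL_2$ of a proper subfield, because $a_1$ has trace $\theta$.
\end{itemize}
By Dickson's theorem the image is $\SL_2(q)$. So $L$ contains the commutator subgroup of $\Or[X]$, and the claim follows.

Let $\tau\in T$. Since $L^g\le K$, we have $\tau^g\in K$. Now $\pi(s)$ and $\pi(s_2)$ are reflections in vectors orthogonal to $V_1$, so $\pi(\tau^g)=\pi(\tau)$. As $\pi$ is injective on $K$, it follows that $\tau$ commutes with $g=ss_2$. We may therefore define
$$\gamma=s\,s^\tau=s_2\,s_2^{\,\tau}.$$
The first expression shows that $U$ centralises $\gamma$, and the second that $U'$ does. Hence $\tau$ and $h$ centralise $\gamma$. Thus $s^{\tau^k}=s\gamma^k$ and $s_2^{\,\tau^k}=s_2\gamma^k$ for all $k$, so $\gamma$ has odd order. Finally $\gamma=\gamma^h=s_2s_2^{\,\tau^{-1}}=\gamma^{-1}$. So $\gamma=1$, as required.
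\end{proof}

Since $\pi$ is injective on $K_i$, the lemma has the following consequence, which we use repeatedly:
\begin{equation}\label{e:meet}
\text{if $g\in K_i$ and $\pi(g)\in\Or[V^i\cap V^j]$, then $g\in K_j$.}
\end{equation}

\subsection{A reduction scheme}
We fix the notation
$$K=K_m,\qquad W=V_{m-1},\qquad X=V_{m-2},\qquad s=s_{m-1,m},\qquad s'=s_{m-2,m-1},\qquad f=e_{m-1}+e_m.$$
Let $C\le K$ be the subgroup that corresponds to $\Or[X]$. It commutes with $s$, by Lemma \ref{l:meet}. We have $K=\<C,s'\>$ and $G=\<K,s\>$. We let $G$ act on vectors through $\pi$.

Our aim is to lift the reflections $r_v$ to elements $\rho(v)\in G$ that are permuted by conjugation in the same way as the vectors. We first arrange this for conjugation by $K$.

For $\lambda\in\F_q^\times$ consider the unit vector $v_\lambda=(1+\lambda)e_0+\lambda f$. Let $\rho_\lambda\in K_1$ be the element that maps to $r_{v_\lambda}$. By \eqref{e:meet}, $\rho_\lambda\in K_j$ for every $j\le m-2$. Note that $\rho_1=s$ and $B(v_\lambda,e_{m-1})=1$.

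\begin{lemma}\label{l:stab}
The stabiliser of $v_\lambda$ in $K$ centralises $\rho_\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:refl}(1), the stabiliser corresponds to $\Or[Z]$, where $Z=W\cap v_\lambda^\perp$. This space has a basis consisting of $e_0$ and the vectors $y_i=e_i+(1+\lambda)e_{m-1}$ with $1\le i\le m-2$. If $\lambda=1$ then $Z=X$ and the stabiliser is $C$.

If $\lambda\neq1$, then Lemma \ref{l:gen} applies, so it is enough to consider $g\in K$ with $\pi(g)\in\Or[\<e_0,y_i\>]$. Choose $j\le m-2$ different from $i$. By \eqref{e:meet}, $g$ lies in $K_j$, as does $\rho_\lambda$. Their images under $\pi$ commute, so they commute.
\end{proof}

We can now define $\rho(v)$ for every unit vector $v\in V\smallsetminus W^\perp$. If $v\in W$, let $\rho(v)$ be the element of $K$ that maps to $r_v$. If the coefficient of $e_m$ in $v$ is $\lambda\neq0$, then Lemma \ref{l:refl}(2) gives $g\in K$ with $v=v_\lambda g$, and we put $\rho(v)=\rho_\lambda^{\,g}$. By Lemma \ref{l:stab} this does not depend on $g$. Thus
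\begin{equation}\label{e:equi}
\pi(\rho(v))=r_v\quad\text{and}\quad\rho(v)^g=\rho(vg)\quad\text{for all }g\in K.
\end{equation}
The relations that remain to be proved are
$$\square_v:\qquad\rho(v)^s=\rho(vs).$$
Since $C$ commutes with $s$, we have the following move at our disposal:
\begin{equation}\label{e:move}
\square_v\iff\square_{vg}\qquad\text{for all }g\in C.
\end{equation}
We use it to remove the generator $a_1$ from the relation. Call a unit vector {\em short} if it lies in $V^1$ and is not orthogonal to $W\cap V^1$.

\begin{lemma}\label{l:short}
If $v$ and $vs$ are short, then $\square_v$ holds.
\end{lemma}

\begin{proof}
We claim that $\rho(v)\in K_1$ whenever $v$ is short. If $v\in W$, this follows from \eqref{e:meet}. Otherwise Lemma \ref{l:refl}(2) gives $v=v_\lambda g$ with $g\in K$ and $\pi(g)\in\Or[W\cap V^1]$, and then both $g$ and $\rho_\lambda$ lie in $K_1$. So the two sides of $\square_v$ are elements of $K_1$ with the same image under $\pi$.
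\end{proof}

\begin{proposition}\label{p:reduce}
The relation $\square_v$ holds for every unit vector $v\in V$ with $v,vs\notin W^\perp$.
\end{proposition}

\begin{proof}
The space $D=\<e_0,e_{m-2},e_{m-1},e_m\>\subset V^1$ is non-degenerate and $s$-invariant. The vectors of $D$ orthogonal to $W\cap D$ are the multiples of the singular vector $p_{m-2,m-1}$. So every unit vector of $D$ is short, and $\square_v$ holds for $v\in D$.

Suppose next that $v\notin X^\perp$, and let $\mu,\lambda$ be the coefficients of $e_{m-1},e_m$ in $v$. By \eqref{e:move} and Lemma \ref{l:refl}(2), we may replace $v$ by any unit vector $v'\notin X^\perp$ with the same two coefficients. Consider
$$v'=y+\mu\,p_{m-2,m-1}+\lambda\,p_{m-2,m}\in D,\qquad\text{where }y\in\<e_0,e_{m-2}\>.$$
We have $Q(v')=Q(y)+\mu\lambda$, and $v'\notin X^\perp$ if $y\neq0$. There are three cases.
\begin{itemize}
\item If $\mu\lambda\neq1$, choose $y$ with $Q(y)=1+\mu\lambda$.
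\item If $\mu\lambda=1$ and $\mu\neq\lambda$, take $y=0$. Then $B(v',e_1)=\mu+\lambda\neq0$.
\item If $\mu=\lambda=1$, then $v=f+z$, where $z\in X$ is singular and $z\notin X^\perp$. When $m=4$ we have $X=\<e_0,e_2\>\oplus\<p_{12}\>$, and we take $y$ to be the component of $z$ in $\<e_0,e_2\>$, which is non-zero and singular. When $m\ge5$ we use instead $v'=f+\kappa p_{23}$ with $\kappa\neq0,1$. This unit vector of $V^1$ is fixed by $s$. It is short because $B(v',e_{m-1})=1+\kappa$, and it is not in $X^\perp$ because $B(v',e_1)=\kappa$.
\end{itemize}
In each case $\square_{v'}$ holds by Lemma \ref{l:short}, and hence so does $\square_v$.

Finally suppose that $v\in X^\perp$, so that $vs\in X^\perp$ as well. Let $s''=s^{s'}$ and $X'=Xs'$. Conjugating what we have just proved by $s'$, we see that $\rho(z)^{s''}=\rho(zs'')$ for all unit vectors $z\notin X'^\perp$. Since $X+X'=W$, neither $v$ nor $vs$ lies in $X'^\perp$. Now $s=s''s's''$ and $s''$ preserves $X'^\perp$, so $vs''s'=vss''$ does not lie in $X'^\perp$ either. Therefore
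$$\rho(v)^s=\rho(vs'')^{s's''}=\rho(vs''s')^{s''}=\rho(vs).\qedhere$$
\end{proof}

Let $\Sigma$ be the set of unit vectors in $V\smallsetminus V^\perp$.

\begin{proposition}\label{p:central}
The map $\rho$ extends to $\Sigma$ in such a way that $\pi(\rho(v))=r_v$ and $\rho(v)^g=\rho(vg)$ for all $v\in\Sigma$ and $g\in G$. Consequently $\pi:G\to\Or[V]$ is surjective and its kernel is central.
\end{proposition}

\begin{proof}
If $m$ is even, then $V\cap W^\perp=V\cap V^\perp$. If $m$ is odd, then $V\cap W^\perp$ is spanned by $w=e_0+\dots+e_{m-1}$. So $\rho$ is already defined on $\Sigma$, and the first assertion follows from \eqref{e:equi} and Proposition \ref{p:reduce}, unless $m$ is odd and $w$ is a unit vector.

In that case $ws=w+f\notin W^\perp$, and we define $\rho(w)=\rho(ws)^s$. Then $\square_v$ holds for all $v\in\Sigma$. Since $K$ fixes $w$, we must check that it centralises $\rho(w)$. This is clear for $C$. For $s'$ we use the braid relation, which gives $ss'=s'ss's$ and $wss's=wss'$. Thus
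$$\rho(w)^{s'}=\rho(ws)^{s'ss's}=\rho(wss')^{ss's}=\rho(wss')^{s's}=\rho(ws)^s=\rho(w).$$

The set $\rho(\Sigma)$ contains $s$, $u$ and the $ua_i$ with $i<m$, so it generates $G$. It is centralised by $\ker\pi$. By Lemma \ref{l:refl}(3), its image generates $\Or[V]$.
\end{proof}

\subsection{The kernel of $\pi$}
We can now complete the induction.

\smallskip
\noindent{\bf Proof of Theorem \ref{t:field}.}
The kernel of $\pi$ lies in $G_m^+$, which by Proposition \ref{p:central} is a perfect central extension of $P_m(\theta)$. For even $q\ge4$, the groups $\Sp_{2k}(q)$ with $k\ge2$ and $\Omega^\pm_{2k}(q)$ with $k\ge3$ have trivial Schur multiplier \cite[\S6.1]{GLS}. So we are done unless $m\equiv2\pmod4$.

In that case $W$ is non-degenerate of dimension $m$, and $V=W\oplus\<w\>$ with $w\in V^\perp$ singular. We have $\Or[V]=\e_w(W)\rtimes\Or[W]$. So $G=EK$, where $E=\pi^{-1}(\e_w(W))$ is a central extension of the additive group $W$. We first show that $E$ is abelian. Commutators in $E$ define a biadditive map $\beta:W\times W\to\ker\pi$.

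Let $g\in E$ lie over $z\in W$, let $b\in W$ be a unit vector, and put $r=\rho(b)$. Then $r^g=\rho(b+B(b,z)w)$, which commutes with $r$ by Proposition \ref{p:central}. So $[g,r]=r^gr$ has trivial square. It lies over $B(z,b)b$. Since $g^2$ is central, $g^2=(g^r)^2=(g[g,r])^2$, and it follows that $g$ commutes with $[g,r]$. That is,
\begin{equation}\label{e:beta}
\beta(z,B(z,b)b)=1.
\end{equation}
Replacing $z$ by $z+z'$ with $z'\in b^\perp$, we find that $\beta(z',\mu b)=1$ for all $\mu\in\F_q$. Every hyperplane of $W$ is spanned by unit vectors, so $\beta(z,y)=1$ whenever $B(z,y)=0$. For each $y\neq0$ there is therefore a homomorphism $\psi_y:\F_q\to\ker\pi$ with $\beta(z,y)=\psi_y(B(z,y))$. If $y,y'$ are linearly independent, biadditivity gives $\psi_y=\psi_{y+y'}=\psi_{y'}$. So $\psi=\psi_y$ does not depend on $y$. Now \eqref{e:beta} says that $\psi$ is trivial on squares. Hence $\beta$ is trivial and $E$ is abelian.

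The formula for $r^g$ shows that the centraliser of $r$ has index $q$ in $E$, so $[E,r]$ has order $q$. The group $K$ is generated by $m$ elements of this form, namely $u,ua_1,\dots,ua_{m-1}$. Hence $|[E,K]|\le q^m$. The subgroup $[E,K]K$ is the normal closure of $K$ in $G=EK$, and this is $G$ because $s$ is conjugate to $s'$. Thus $|G|\le q^m|K|=|\Or[V]|$, and $\pi$ is an isomorphism. \qed

\section{The structure of $Y(m,n)$}\label{s:end}

\noindent{\bf Proof of Theorem \ref{thmB}.}
Let $n$ be odd. The ring $R=\Lambda/(t^n-1)$ is a product of symmetric ideals $R_\alpha$. One of them is $\F_2$, and the others are the rings $R_\theta$ for the values of $\theta$ listed in the theorem, where $R_1=\F_4$. Let $P_\alpha=H_m(R_\alpha)/\<a_1^n\>$.

If $R_\alpha=\F_2$ then $P_\alpha=S_m$. If $R_\alpha=R_\theta$ with $\theta\neq1$, then $P_\alpha\cong P_m(\theta)$ by Lemma \ref{l:normal}(2) and Theorem \ref{t:field}. If $R_\alpha=\F_4$, then $P_\alpha$ is generated by the $a_i$ and $a_i^3=1$, so it is a quotient of $Y(m,3)\cong A_{m+2}$. It also maps onto $A_{m+2}$, by $a_i\mapsto(i,m+1,m+2)$ and $\sigma_{ij}\mapsto(i,j)(m+1,m+2)$. So in this case $P_\alpha\cong P_m(1)$.

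Let $N_\alpha$ be the image of $N(R_\alpha)$ in $H(m,n)$. As $n$ is odd, these normal subgroups generate $H(m,n)$. Each $N_\alpha$ is generated by the $x_{1j}(R_\alpha)$, so by Proposition \ref{p:sl2} distinct $N_\alpha$ commute. By Lemma \ref{l:normal}(1), $N_\alpha$ maps onto $P_\alpha$, with the central kernel
$$Z_\alpha=N_\alpha\cap\prod_{\alpha'\neq\alpha}N_{\alpha'}.$$
If $R_\alpha\neq\F_2,\F_4$, then $N_\alpha$ is perfect, and $P_\alpha$ has a normal $2$-subgroup whose quotient has trivial Schur multiplier. So $Z_\alpha$ is a $2$-group for these $\alpha$.

We claim that each $N_\alpha$ is a quotient of $P_\alpha$. The element $a_1$ is the image under $\phi_{123}$ of a diagonal matrix of odd order in $\SL_2(R)=\prod\SL_2(R_\alpha)$. Write $a_1=\prod b_\alpha$ accordingly, with $b_\alpha\in N_\alpha$. Let $\sigma=\sigma_{ij}$ with $i,j\neq1$, and put $z_\alpha=b_\alpha^{\,\sigma}b_\alpha$. Since $\sigma$ inverts $a_1$, we have $\prod z_\alpha=1$, so $z_\alpha\in Z_\alpha$. As $b_\alpha$ has odd order, so does $z_\alpha$. Hence $z_\alpha=1$ if $R_\alpha\neq\F_2,\F_4$. If $R_\alpha=\F_2$ then $b_\alpha=1$. At most one factor remains, and so $z_\alpha=1$ for every $\alpha$.

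Let $1_\alpha$ be the identity of $R_\alpha$. The involution $x_{ij}(1_\alpha)$ acts on $N_\alpha$ in the same way as $\sigma_{ij}=\prod_{\alpha'}x_{ij}(1_{\alpha'})$. So by \eqref{e:rules} these involutions satisfy the relations of the transpositions in $S_m$. By the previous paragraph, those with $i,j\neq1$ invert $b_\alpha$. The conjugate of $x_{12}(1_\alpha)$ by $b_\alpha^k$ is $x_{12}(t^k1_\alpha)$, and $b_\alpha^n=1$. In view of \eqref{e:pres}, the assignment $a_1\mapsto b_\alpha$, $\sigma_{ij}\mapsto x_{ij}(1_\alpha)$ defines an epimorphism $P_\alpha\to N_\alpha$, as claimed.

Since $P_\alpha$ is finite, it follows that $Z_\alpha=1$. Thus $H(m,n)\cong\prod P_\alpha$. The subgroup $Y(m,n)$ is the kernel of the projection to the factor $S_m$, so it is the product of the $P_m(\theta)$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thmA}.}
The case $m\le2$ was dealt with in Section \ref{s:three}. If $m\ge3$ and $n'$ is the odd part of $n$, then $Y(m,n')$ is finite by Theorem \ref{thmB}, and $Y(m,n)\to Y(m,n')$ has finite kernel by Theorem \ref{thmC}. \qed

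\medskip
For even $n$ we have bounded the normal $2$-subgroup without determining it. We have also used the relations $(a_i^ka_j^k)^2=1$ for every $k$, and \cite{BK} suggests asking whether boundedly many suffice.

\begin{question}
What is the order of $Y(m,n)$ when $n$ is even? Is $Y_m$ finitely presented when $m$ is sufficiently large?
\end{question}

\end{document}
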